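\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\pH}{\mathbf H}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ci}{ci}

\begin{document}
\title[Symmetrical completeness: a short proof]{A short proof of the characterization of symmetrically complete ordered abelian groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Kuhlmann, F.-V.~Kuhlmann and S.~Shelah characterized the symmetrically complete ordered abelian groups and fields by means of the natural valuation. We give a short, self-contained proof. Its main step moves every cut into a single normal position, where the cofinality can be read off from the value set. The structure and extension theorems for these groups and fields are also reproved.
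\end{abstract}
\maketitle

\section{Introduction}

Shelah showed in \cite{S} that every ordered field lies in one in which chains of closed bounded intervals always have a common point. In \cite{KKS}, K.~Kuhlmann, F.-V.~Kuhlmann and Shelah determined all ordered abelian groups and fields of this kind, through a case by case analysis of cuts. Our aim is a simpler proof of their characterization. We follow the terminology and numbering of the arXiv version of \cite{KKS}.

All orderings are linear. We write $\cf X$ and $\ci X$ for the least cardinality of a cofinal, respectively coinitial, subset of $X$. A \textbf{cut} in $X$ is a partition $(D,E)$ of $X$ into nonempty sets with $D<E$. Its \textbf{cofinality} is $(\kappa,\lambda)=(\cf D,\ci E)$. The cut is \textbf{principal} if $\kappa=1$ or $\lambda=1$, \textbf{symmetric} if $\kappa=\lambda$, and \textbf{strongly asymmetric} if $\kappa\ne\lambda$ and $\max\{\kappa,\lambda\}$ is uncountable. The set $X$ is \textbf{symmetrically complete} if it has no symmetric cut, and \textbf{strongly symmetrically complete} if all its cuts are strongly asymmetric. If moreover $\cf X$ and $\ci X$ are uncountable, it is \textbf{extremely symmetrically complete}.

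Let $G$ be an ordered abelian group. We write $a\ll b$ if $n|a|<|b|$ for all $n\in\N$. The \textbf{natural valuation} $v$ sends each element to its archimedean class, the classes being ordered so that $va>vb$ means $a\ll b$. The \textbf{value set} is $vG=\{va\mid a\ne0\}$. For $\gamma\in vG$, the convex subgroups $\cO_\gamma=\{a\mid va\ge\gamma\}$ and $\cM_\gamma=\{a\mid va>\gamma\}$ give the \textbf{archimedean component} $\cC_\gamma=\cO_\gamma/\cM_\gamma$. The \textbf{balls} are the sets
\[
B(a,b)=\{g\in G\mid v(g-a)\ge v(b-a)\},
\]
and $G$ is \textbf{spherically complete} if every nonempty chain of balls has a common point.

The main theorems, Theorems 4 and 5 of \cite{KKS}, are as follows.

\begin{theorem}\label{groups}
A nontrivial ordered abelian group $G$ is symmetrically complete if and only if it is spherically complete, all its archimedean components are isomorphic to $\R$, and $vG$ is strongly symmetrically complete. Such a group is strongly symmetrically complete if and only if $\cf vG$ is uncountable, and extremely symmetrically complete if and only if $vG$ is.
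\end{theorem}

For the trivial group, the first assertion holds vacuously and the assertion on $\cf vG$ fails, which is why we exclude it. For an ordered field $K$, the set $vK$ is an ordered abelian group, and the residue field $Kv$ is viewed as a subfield of $\R$.

\begin{theorem}\label{fields}
An ordered field $K$ is symmetrically complete if and only if it is spherically complete, $Kv=\R$, and $vK$ is strongly symmetrically complete. Moreover, these conditions are equivalent:
\begin{itemize}
\item[a)] $K$ is strongly symmetrically complete;
\item[b)] $K$ is extremely symmetrically complete;
\item[c)] $K$ is spherically complete, $Kv=\R$, and $vK$ is extremely symmetrically complete.
\end{itemize}
\end{theorem}

The proof rests on two observations. First, a chain of convex sets that shrinks from both sides to the empty set defines a symmetric cut (Lemma~\ref{chain}). This gives both spherical completeness and real components. Second, under these two conditions every cut can be translated, and if necessary reflected, so that its upper set is a union of positive archimedean classes (Lemma~\ref{normal}). One computation of cofinalities then yields all of Theorem~\ref{groups}. Beyond the elementary properties of $v$, we use only H\"older's theorem that archimedean ordered groups embed in $\R$.

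In Section~\ref{proofs} we also deduce Corollary 6 and Theorem 9 of \cite{KKS}. Hahn products are recalled in Section~\ref{hahn}.

\begin{corollary}\label{structure}
A symmetrically complete ordered abelian group $G$ is divisible and isomorphic to the Hahn product $\pH_{vG}\R$. A symmetrically complete ordered field $K$ is real closed, has divisible value group, and is isomorphic to $\R((vK))$.
\end{corollary}

\begin{theorem}\label{discrete}
Let $G$ be a discretely ordered abelian group, and identify its smallest nontrivial convex subgroup with $\Z$. These conditions are equivalent:
\begin{itemize}
\item[a)] no nonprincipal cut in $G$ is symmetric;
\item[b)] every nonempty chain of closed bounded intervals in $G$ has a common point;
\item[c)] $G/\Z$ is divisible and strongly symmetrically complete.
\end{itemize}
They hold together with $\cf G>\aleph_0$ if and only if $G/\Z$ is extremely symmetrically complete.
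\end{theorem}

Section~\ref{construction} contains a brief proof of the extension theorem \cite[Theorem 7]{KKS}. We do not treat \cite[Theorem 8]{KKS}, a separate result on ordered sets with prescribed cofinalities that is not needed for any of these statements.

\begin{theorem}\label{extension}
Every ordered set, abelian group or field has an extremely symmetrically complete extension of the same kind.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work.

The balls $B(d,e)$ attached to a cut, and the distinction according to whether a smallest one exists, are taken from \cite[Section 3]{KKS}. There, principal cuts and two types of nonprincipal cuts are treated separately, with subcases and with a computation of cofinalities for each. The necessity of spherical completeness is quoted from \cite{KK}. Here the distinction serves only to choose one point, and the necessity is proved directly. Formula (\ref{PS}) below is a uniform version of \cite[Lemma 11]{KKS}.

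Lemma~\ref{normal} says that every cut is a \emph{ball cut}, that is, an edge of a coset of a convex subgroup; see the survey \cite{Ku}. In substance this is known for archimedean complete groups from Cohen and Goffman \cite{CG} and Ehrlich \cite{E}. We prove it directly from spherical completeness. Kuhlmann and Nart \cite{KN} compute the cofinalities of all cuts in divisible groups, using a classification of cuts and Hahn's embedding theorem. None of these results is assumed.

The ordered set in Section~\ref{construction} is a variant, of fixed length $\omega_1$, of the first lexicographic product in \cite[Section 5]{KKS}. Such constructions go back to Hausdorff \cite{Hd}.
\end{remark}

\section{Preliminaries and notation}

\subsection{Two lemmas on cofinalities}

We put $\hat\kappa=\max\{\aleph_0,\kappa\}$. By definition, for a cut of cofinality $(\kappa,\lambda)$,
\begin{equation}\label{hat}
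\text{the cut is strongly asymmetric}\iff\hat\kappa\ne\hat\lambda .
\end{equation}
The next lemma will also be applied to reversed orderings.

\begin{lemma}\label{cof}
Let $X$ and $Y$ be nonempty ordered sets.
\begin{itemize}
\item[1)] If $X$ is the union of proper initial segments $X_y$, $y\in Y$, with $X_y\subseteq X_z$ for $y\le z$, then $\cf X=\cf Y$.
\item[2)] If $f:X\to Y$ is a weakly increasing surjection whose fibres have cofinality $\aleph_0$, then $\cf X=\max\{\aleph_0,\cf Y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Choose $x_y\in X\setminus X_y$ for each $y$, and $y_x$ with $x\in X_{y_x}$ for each $x$. Then $y\ge y_x$ implies $x_y>x$, and $x\ge x_y$ implies $y_x>y$. So both maps $y\mapsto x_y$ and $x\mapsto y_x$ send cofinal sets to cofinal sets.

2) If $Y$ has a largest element, its fibre is a final segment of $X$. Otherwise, apply 1) to $X_y=\{x\mid f(x)\le y\}$.
\end{proof}

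\begin{lemma}\label{chain}
Let $\cB$ be a nonempty chain of convex subsets of an ordered set $X$, with empty intersection. Suppose that each member contains a point below some other member and a point above some other member. Then $X$ has a nonprincipal symmetric cut.
\end{lemma}

\begin{proof}
Let $D$ be the set of points below some member, and $E$ the set of points above some member. Every point misses a member, so $X=D\cup E$ by convexity. As $\cB$ is a chain of nonempty sets, $D<E$. Each $B\in\cB$ meets $D$, so the sets $\{x\mid x<B\}$ are proper initial segments of $D$. They cover $D$ and grow as $B$ shrinks. Hence $\cf D=\ci(\cB,\subseteq)$ by Lemma~\ref{cof}, and the same argument gives $\ci E=\ci(\cB,\subseteq)$. This cardinal is infinite, since $\cB$ has no smallest member.
\end{proof}

\subsection{Balls and components}

Recall that $0\le a\le b$ implies $va\ge vb$. The ball $B(a,b)=B(b,a)$ contains $a$ and $b$ and is a coset of a convex subgroup. It is therefore convex, and symmetric about each of its points. Since the convex subgroups form a chain, two balls that meet are comparable.

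By H\"older's theorem, we can fix for each $\gamma\in vG$ a weakly increasing homomorphism $\pi_\gamma:\cO_\gamma\to\R$ with kernel $\cM_\gamma$. Its image is isomorphic to $\cC_\gamma$. When $\cC_\gamma\simeq\R$, we take $\pi_\gamma$ to be onto.

\subsection{Hahn products}\label{hahn}

The facts in this subsection are not used for Theorems~\ref{groups} and~\ref{fields}. The Hahn product $\pH_I\R$ is the lexicographically ordered group of functions $I\to\R$ with wellordered support. If $I$ is an ordered abelian group, it is the additive group of the power series field $\R((I))$. We need three classical results.
\begin{itemize}
\item[(H1)] $\pH_I\R$ is spherically complete, with value set $I$ and all components isomorphic to $\R$ (see \cite[Section 2.4]{Ku}).
\item[(H2)] Every ordered abelian group $G$ embeds in $\pH_{vG}\R$, preserving order and values \cite{Ha}.
\item[(H3)] Every real closed field $K$ embeds as a field in $\R((vK))$, preserving order and values (\cite{Ka}; see also \cite{PC}).
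\end{itemize}

\section{A normal position for cuts}

We consider the following condition on an ordered abelian group $G$:
\begin{equation}\tag{$*$}
G\text{ is spherically complete, and }\cC_\gamma\simeq\R\text{ for all }\gamma\in vG.
\end{equation}

\begin{lemma}\label{necessary}
If $G$ is symmetrically complete, then $G=2G$ and $(*)$ holds.
\end{lemma}

\begin{proof}
If $g\notin2G$, then $(\{x\mid 2x<g\},\{x\mid 2x>g\})$ is a cut. It is symmetric, since $x\mapsto g-x$ reverses the order and exchanges its two sets. Hence $G=2G$.

The image of $\pi_\gamma$ is thus a nontrivial $2$-divisible subgroup of $\R$, so it is dense. If it omitted some $r\in\R$, then Lemma~\ref{chain} would apply to the sets $\{x\in\cO_\gamma\mid|\pi_\gamma(x)-r|<\varepsilon\}$, $\varepsilon>0$, and give a symmetric cut. Hence $\cC_\gamma\simeq\R$.

Finally, suppose that a nonempty chain of balls has empty intersection. Each member $B$ properly contains another member $B'$. For $b\in B'$ and $c\in B\setminus B'$, the points $c$ and $2b-c$ of $B$ lie on opposite sides of $B'$. Again Lemma~\ref{chain} gives a symmetric cut.
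\end{proof}

A cut $(D,E)$ in $G$ is in \textbf{normal position} if $0\in D$ and $d\ll e$ whenever $0<d\in D$ and $e\in E$. Translating a cut preserves its cofinality. Reflecting it to $(-E,-D)$ exchanges the two entries.

\begin{lemma}\label{normal}
If $(*)$ holds, then every cut in $G$ is carried into normal position by some map $x\mapsto\pm(x-g)$.
\end{lemma}

\begin{proof}
Given a cut $(D,E)$, we look for $g\in G$ such that for all $d\in D$ and $e\in E$,
\begin{equation}\label{centre}
g<d\ \Rightarrow\ d-g\ll e-d,\qquad e<g\ \Rightarrow\ g-e\ll e-d.
\end{equation}
This suffices. Indeed, (\ref{centre}) is invariant under translation and reflection, so we can then arrange that $g=0\in D$, and we obtain $d\ll e-d<e$ for $0<d\in D$ and $e\in E$. Put $V=\{v(e-d)\mid d\in D,\ e\in E\}$.

Suppose that $V$ has no largest element. For $d,d'\in D$ and $e,e'\in E$, the balls $B(d,e)$ and $B(d',e')$ both contain $\max\{d,d'\}$. So these balls form a chain, and we take $g$ in its intersection. Given $d,e$, choose $d'\in D$ and $e'\in E$ with $v(e'-d')>v(e-d)$. Shrinking $[d',e']$, we may assume that $d\le d'$ and $e'\le e$. If $g<d$, then
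\[
v(d-g)\ge v(d'-g)\ge v(e'-d')>v(e-d).
\]
The case $e<g$ is symmetric.

Now suppose that $V$ has a largest element $\gamma=v(e_0-d_0)$. After a translation, $d_0=0$, so $d_0,e_0\in\cO_\gamma$. As $\pi_\gamma$ maps onto $\R$, there is $g\in\cO_\gamma$ with
\[
\pi_\gamma(D\cap\cO_\gamma)\le\pi_\gamma(g)\le\pi_\gamma(E\cap\cO_\gamma).
\]
If $g<d\in D$, then $g<d<e_0$, so $d\in\cO_\gamma$ and $\pi_\gamma(d)=\pi_\gamma(g)$. Thus $v(d-g)>\gamma\ge v(e-d)$ for all $e\in E$. The case $e<g$ is again symmetric.
\end{proof}

\begin{proposition}\label{list}
Let $G\ne\{0\}$ satisfy $(*)$, and put $\mu=\max\{\aleph_0,\cf vG\}$. The cofinalities of the cuts in $G$ are exactly
\[
(1,\mu),\quad(\mu,1),\quad(\hat\kappa,\hat\lambda),\quad(\hat\lambda,\hat\kappa),
\]
where $(\kappa,\lambda)$ ranges over the cofinalities of the cuts in $vG$. Moreover, $\ci G=\cf G=\max\{\aleph_0,\ci vG\}$.
\end{proposition}

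\begin{proof}
For nonempty $S\subseteq vG$, put $P_S=\{x>0\mid vx\in S\}$. The map $v:P_S\to S$ is a weakly decreasing surjection. Its fibres $\pi_\gamma^{-1}(\R^{>0})$ have cofinality and coinitiality $\aleph_0$. By Lemma~\ref{cof},
\begin{equation}\label{PS}
\cf P_S=\max\{\aleph_0,\ci S\},\qquad\ci P_S=\max\{\aleph_0,\cf S\}.
\end{equation}
Taking $S=vG$ gives the last assertion.

The cuts in normal position are precisely the cuts $(G\setminus P_S,P_S)$, where $S$ is a nonempty initial segment of $vG$. If $S=vG$, this cut has cofinality $(1,\mu)$. Otherwise $S$ belongs to a cut $(S,T)$ in $vG$, say of cofinality $(\kappa,\lambda)$. Then $P_T$ is a final segment of $G\setminus P_S$, and (\ref{PS}) gives the cofinality $(\hat\lambda,\hat\kappa)$. By Lemma~\ref{normal}, all cuts in $G$ arise from these by translation and reflection.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

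\begin{proof}[Proof of Theorem~\ref{groups}]
By Lemma~\ref{necessary}, we may assume $(*)$. By Proposition~\ref{list}, $G$ is symmetrically complete if and only if $\hat\kappa\ne\hat\lambda$ for the cofinality $(\kappa,\lambda)$ of every cut in $vG$. By (\ref{hat}), this says that $vG$ is strongly symmetrically complete.

In that case, the cuts of cofinality $(\hat\kappa,\hat\lambda)$ or $(\hat\lambda,\hat\kappa)$ are strongly asymmetric. The remaining ones, of cofinality $(1,\mu)$ or $(\mu,1)$, are so if and only if $\cf vG$ is uncountable. Lastly, $\ci G=\cf G$ is uncountable if and only if $\ci vG$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
Multiplication by a positive element of value $\gamma$ identifies the ordered additive group of $Kv$ with $\cC_\gamma$. So all components are isomorphic to $\R$ if and only if $Kv=\R$. Also, $\cf vK=\ci vK$, since $vK$ is a group. All assertions now follow from Theorem~\ref{groups} for the additive group of $K$.
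\end{proof}

\begin{proof}[Proof of Corollary~\ref{structure}]
We show that a symmetrically complete group $G$ has no proper extension $G'$ with the same value set. Suppose that $x\in G'\setminus G$. Choose a positive $a\in G$ with $va=vx$. For large $n$,
\[
2^{-n}a<|x|<2^na,
\]
and both bounds lie in $G$ by Lemma~\ref{necessary}. In particular, $x$ induces a cut in $G$. By Lemma~\ref{normal}, replacing $x$ by $\pm(x-g)$, we may assume from the start that this cut is in normal position. Then $x>0$, and $2^{-n}a\ll2^na$, which is absurd.

Applied to the divisible hull of $G$ and to the embedding (H2), this proves the assertion on groups. For a symmetrically complete field $K$, it follows from Theorem~\ref{fields} that $vK$ is divisible. The real closure of $K$ therefore has value group $vK$, and so equals $K$. For the same reason, the embedding (H3) is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
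Lemma~\ref{chain} applies to every nonempty chain of closed bounded intervals with empty intersection, so a) implies b). Conversely, take a cut $(D,E)$ of cofinality $(\kappa,\kappa)$ with $\kappa$ infinite. An increasing cofinal sequence $(d_\nu)_{\nu<\kappa}$ in $D$ and a decreasing coinitial sequence $(e_\nu)_{\nu<\kappa}$ in $E$ give a chain of intervals $[d_\nu,e_\nu]$ without a common point. This proves the equivalence of a) and b), in fact in any ordered set.

A cut in $G$ that splits a coset of $\Z$ is principal. The other cuts are the preimages of the cuts in $G/\Z$. By Lemma~\ref{cof}, taking the preimage turns the cofinality $(\kappa,\lambda)$ into $(\hat\kappa,\hat\lambda)$. By (\ref{hat}), a) thus holds if and only if $G/\Z$ is strongly symmetrically complete, and divisibility then follows from Corollary~\ref{structure}. The last assertion holds because $\cf G=\max\{\aleph_0,\cf(G/\Z)\}$, again by Lemma~\ref{cof}.
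\end{proof}

\section{Construction of extensions}\label{construction}

It remains to prove Theorem~\ref{extension}. We write $+$ for the ordered sum, and $X^*$ for $X$ with the reversed ordering. Take an ordered set $I$, and embed it in the complete ordered set $L$ of its initial segments. Put $I_0=\omega_1^*+L+\omega_1$. For $0<\nu<\omega_1$, recursively choose a regular cardinal $\theta_\nu$ exceeding $|I_\rho|$ for all $\rho<\nu$, and put
\[
I_\nu=(\theta_\nu^+)^*+\theta_\nu .
\]
Each $I_\nu$, $\nu<\omega_1$, has no endpoints and has only principal cuts. Let $J$ be the lexicographic product of the $I_\nu$. Then $I$ embeds in $J$ through the first coordinate, and $\cf J=\ci J=\aleph_1$.

\begin{proposition}\label{J}
Every cut $(D,E)$ in $J$ is strongly asymmetric.
\end{proposition}

\begin{proof}
For $s\in\prod_{\rho<\nu}I_\rho$ with $\nu\le\omega_1$, let $J_s$ be the convex set of all elements of $J$ that extend $s$. It is a singleton if $\nu=\omega_1$. If $0<\nu<\omega_1$, then $\cf J_s=\theta_\nu$ and $\ci J_s=\theta_\nu^+$.

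Call $s$ \emph{split} if $J_s$ meets both $D$ and $E$. The empty sequence is split, and so are all restrictions of split sequences. Two disjoint convex sets cannot both meet $D$ and $E$, so there is at most one split sequence of each length. Let $s$ be the union of all split sequences, and $\nu$ its length.

Suppose that $s$ is split. Then $\nu<\omega_1$, and no proper extension of $s$ is split, so $(D,E)$ induces a cut $(D',E')$ in $I_\nu$. If $D'$ has a largest element, then $\cf D=\theta_{\nu+1}$; otherwise $\cf D=\cf D'\le|I_\nu|<\theta_{\nu+1}$. If $E'$ has a smallest element, then $\ci E=\theta_{\nu+1}^+$; otherwise $\ci E<\theta_{\nu+1}$. As $(D',E')$ is principal, $(D,E)$ is strongly asymmetric.

Suppose that $s$ is not split, say $J_s\subseteq D$. Then $\nu$ is a limit ordinal, and $J_s$ is the intersection of the sets $J_{s|\rho}$, $\rho<\nu$, all of which meet $E$. Every point above $J_s$ lies above one of them, hence in $E$. So $J_s$ is a final segment of $D$, and $E$ is the union of its proper final segments $\{x\mid x>J_{s|\rho}\}$. By Lemma~\ref{cof}, $\ci E=\cf\nu$. The cut therefore has cofinality $(1,\aleph_1)$ if $\nu=\omega_1$, and $(\theta_\nu,\aleph_0)$ otherwise. If $J_s\subseteq E$, the same argument gives $(\aleph_1,1)$ or $(\aleph_0,\theta_\nu^+)$.
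\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
For ordered sets, this is Proposition~\ref{J}. Given an ordered abelian group $G$, construct $J$ from $I=vG$. By (H2), $G$ embeds in $\pH_{vG}\R\subseteq\pH_J\R$. The latter group is extremely symmetrically complete by (H1) and Theorem~\ref{groups}.

Given an ordered field, use (H3) to embed its real closure in some $\R((\Gamma))$, and extend $\Gamma$ to an extremely symmetrically complete group $\Gamma'$. Then $\R((\Gamma))\subseteq\R((\Gamma'))$, and the latter field is extremely symmetrically complete by (H1) and Theorem~\ref{fields}.
\end{proof}

\end{document}
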